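# Temperature Chaos Out of Equilibrium in a Short-Range Spin Glass

Claude

*Autonomous unpublished manuscript*

**Abstract.** Experiments on CuMn suggest that temperature chaos (TC) accompanies every temperature change $\Delta T$, and that a large change decorrelates an aging spin glass completely. We prove that every nonzero change does so, given enough time. The model is the Gaussian Edwards–Anderson model in any dimension $d\ge2$, with an arbitrarily small density $p$ of interstitial spins and single-spin heat-bath dynamics. The correlation between configurations aged at two temperatures decays exponentially, on a length of order $1/(p\,\Delta T^2)$ or less, up to an explicit error that vanishes with the waiting times. The bound holds for every thermal history, and the waiting times needed do not grow with the sample. In particular, a shift erases the prepared state in a time that stays bounded however long that state was aged. The proof rests on an inequality between the two-temperature overlap and the excess free energy.

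## I. Introduction

Temperature chaos is the prediction that the spin arrangements favored at two nearby temperatures are unrelated at long distances [1–3]. Scaling arguments place the loss of correlation beyond a length proportional to $|\Delta T|^{-1/\zeta}$, with $\zeta\approx1$ in three dimensions. The prediction concerns equilibrium, whereas experiments are made on aging samples [4,5].

Li, He and Orbach [6] aged a CuMn crystal at one temperature, lowered the temperature, and aged it again. They concluded that TC is present down to their smallest step, 50 mK, and that steps of about 2.5 K or more decorrelate the sample from its prepared state.

A measurement cannot reach $\Delta T\to0$. It also infers decorrelation from the magnetic response, which can show rejuvenation without chaos [7]. Simulations compare configurations directly, and they find off-equilibrium TC mainly in rare regions [8]. Renormalized dynamics on hierarchical lattices give further numerical support [9].

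The proofs of TC known to us concern equilibrium. They cover mean-field models [10], most recently the Sherrington–Kirkpatrick model at all pairs of distinct temperatures [11], and a directed polymer [12]. For short-range spin glasses, equilibrium chaos under a change of the *couplings* was proved by Chatterjee [13] and extended by Chen, Kim and Sen [14]. None of these results applies to an aging sample, whose distribution need not be close to the Gibbs distribution.

This paper proves TC for an aging sample in finite dimension. We show that a finite overlap between two temperatures costs free energy proportional to the volume. An aging system sheds any such excess in a time independent of its volume, so it must lose the overlap.

Four ideas are borrowed. Decorated bonds have temperature-dependent effective couplings, which Miyashita and Vincent proposed as a mechanism for rejuvenation [15]. Gauge symmetry restricts how correlations depend on the couplings [13,14]. The free energy is a Lyapunov function for spin-flip dynamics [16]. Finally, the entropy inequality carries equilibrium estimates out of equilibrium, as in the theory of hydrodynamic limits [17].

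The model has Ising spins $\sigma_x$ on a periodic cubic lattice of $N=L^d$ sites, with $d\ge2$ and $L\ge4$. Each bond $e=uv$ also has an interstitial Ising spin $s_e$, and

$$
H=-\sum_{e=uv}\big[J_e\,\sigma_u\sigma_v+s_e\,(a_e\sigma_u+b_e\sigma_v)\big].\tag{1}
$$

The $J_e$ are standard Gaussians. With probability $p\in(0,1]$, so are $a_e$ and $b_e$. Otherwise $a_e=b_e=0$, which represents an empty interstitial site. All these choices are independent. The Hamiltonian does not depend on temperature, and it becomes the usual Edwards–Anderson model as $p\to0$.

Each spin is redrawn at rate one from its conditional Boltzmann distribution. We set $k_B=1$, $\beta=1/T$ and $\Delta T=T_1-T_2$. Both temperatures lie in an arbitrary fixed interval $[T_-,T_+]\subset(0,\infty)$. The positive constants $c,C,C_0,C_1,C_2$ depend only on $d$ and $T_\pm$.

The protocol has two stages.

1. Start from any state, which may depend on the couplings. Hold the sample at $T_1$ for a time $t_1$ and record its configuration $\sigma$. The value $t_1=\infty$ means equilibrium.
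2. Bring the sample to any state, which may depend on the couplings and on $\sigma$. Hold it at $T_2$ for a time $t_2$, with fresh thermal noise, and record $\sigma'$.

This includes the temperature shift of Ref. [6], with any cooling ramp. It also includes the independently quenched replicas of Ref. [8].

Put $\tau_x=\sigma_x\sigma'_x$ on the lattice sites, and let $B$ be a cube of side $\ell\le L$. We compare the two records through

$$
G(r)=\frac1N\sum_x\tau_x\tau_{x+r},\qquad
Q_\ell=\frac1N\sum_x\Big(\ell^{-d}\sum_{y\in x+B}\tau_y\Big)^2.\tag{2}
$$

For a shift, $Q_L$ is the squared autocorrelation. The symbol $\mathbb E$ averages over couplings and thermal noise, and $|r|$ is the lattice ($\ell^1$) distance on the torus.

### 1. The chaotic component

**Theorem 1.** *Let $\Delta T\ne0$ and $t=\min(t_1,t_2)\ge2$. Define*

$$
\ell_c=\frac{C_0}{p\,\Delta T^2},\qquad \epsilon_0=(\ln t)^{-1/(d-1)}+\frac1L .\tag{3}
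$$

*For every protocol above, every $r$ and every $\ell\le L$,*

$$
\mathbb E|G(r)|\le e^{-|r|/\ell_c}+C\,(\ell_c^d\,\epsilon_0)^{1/2},\tag{4}
$$

$$
\mathbb E\,Q_\ell\le C\,\ell_c^d\,\big(\ell^{-d}+\epsilon_0\big).\tag{5}
$$

Thus a macroscopic sample decorrelates completely for every $\Delta T\neq0$, of either sign. Only the shorter waiting time enters, so further aging at $T_1$ cannot protect the prepared state. Nothing is assumed about the nature of the low-temperature phase.

### 2. The reversible component

**Theorem 2.** *For an instantaneous shift, write $Q_\ell(\Delta T)$ for the quantity in Eq. (2), keeping the first stage fixed. Then*

$$
\big|\mathbb E\,Q_\ell(\Delta T)-\mathbb E\,Q_\ell(0)\big|\le C\,|\Delta T|\,(1+t_2)^{d+1}.\tag{6}
$$

*If $t_1=\infty$, then for all $t_2$,*

$$
\mathbb E\,Q_\ell(0)\ge Q^{\rm eq}_\ell:=\ell^{-2d}\sum_{x,y\in B}\mathbb E\,\langle\sigma_x\sigma_y\rangle_{T_1}^2 .\tag{7}
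$$

At a fixed observation time, a small shift therefore has a small effect, as observed in Ref. [6]. Without a shift, equilibrium order is remembered forever.

## II. Derivation and Analysis

We begin with two independent equilibrium replicas sharing the same couplings. Let $\pi_1,\pi_2$ be their Gibbs distributions. Let $\mathbb E_{\rm eq}$ average over $\pi_1\otimes\pi_2$ and over the couplings. Because the actual state can be far from equilibrium, we need to control all moments of $\tau$.

Set $\Gamma_{xy}=e^{-|x-y|/\ell_c}$. This matrix is positive semidefinite. In one dimension it is the second-moment matrix of the parities of a Poisson process on the half-circles $[x,x+L/2)$, and in $d$ dimensions it is a tensor product of such matrices. We choose $C_0$ so that $\ell_c\ge1$. The Fourier eigenvalues of $\Gamma$ then satisfy

$$
0\le\hat\Gamma_k\le\chi:=\sum_y\Gamma_{0y}\le(3\ell_c)^d,\qquad \sum_k\hat\Gamma_k=N.\tag{8}
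$$

Let $\phi$ be the centered Gaussian field with covariance $\Gamma$.

**Lemma 1.** *For any lattice sites $x_1,\dots,x_{2n}$, with repetitions allowed,*

$$
\big|\mathbb E_{\rm eq}\,\tau_{x_1}\cdots\tau_{x_{2n}}\big|\le2\,\mathbb E\,\phi_{x_1}\cdots\phi_{x_{2n}}.\tag{9}
$$

*Proof.* Summing over $s_e$ replaces $J_e$ by $J_e+\varphi_\beta(a_e,b_e)$, where

$$
\varphi_\beta(a,b)=\frac1{2\beta}\ln\frac{\cosh\beta(a+b)}{\cosh\beta(a-b)},\qquad|\varphi_\beta(a,b)|\le|a|.\tag{10}
$$

Call this effective coupling $X_e$ at $T_1$ and $Y_e$ at $T_2$. The pairs $(X_e,Y_e)$ are independent, and each has the same law as $(-X_e,-Y_e)$.

Call a bond *good* if $|X_e|\le M$, and *bad* otherwise. Fix $M=M(d)\ge1$ so large that a bond is bad with probability at most $(32d)^{-2}$. Appendix A shows that, for odd functions $f$ and $g$,

$$
\big|\mathbb E[f(X_e)g(Y_e)\mid\text{good}]\big|\le\rho\,\|f\|\,\|g\|,\qquad\rho=1-c\,p\,\Delta T^2.\tag{11}
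$$

The norms are the conditional $L^2$ norms. Enlarge $C_0$ so that $\rho^{1/2}\le e^{-1/\ell_c}$.

First take a set $A$ of $2n$ distinct sites. Condition on which bonds are good. This preserves independence and the sign symmetry of each bond. Let $F(X)$ and $F'(Y)$ be the thermal averages of $\prod_{x\in A}\sigma_x$ at the two temperatures.

Decompose $F=\sum_SF_S$, where $F_S$ is odd in $X_e$ for $e\in S$ and even in every other coupling. Do the same for $F'$. Both decompositions are orthogonal, and $F_SF'_{S'}$ has mean zero unless $S=S'$.

Reversing all couplings at a site $x$ multiplies $F$ by $-1$ if $x\in A$, and leaves it unchanged otherwise. Hence $F_S=0$ unless the sites of odd degree in $S$ are exactly those of $A$. Such an $S$ contains $n$ bond-disjoint paths that pair up the sites of $A$.

The operator of conditional expectation given $X$ is a tensor product over bonds. Each factor preserves parity and has norm at most one. On the odd functions of a good bond its norm is at most $\rho$. Since $|F|,|F'|\le1$, the conditional mean of $FF'$ is bounded in modulus by

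$$
\sum_S\rho^{\#\{\text{good bonds in }S\}}\,\|F_S\|\,\|F'_S\|\le\rho^{\,m}.\tag{12}
$$

Here $m$ is the least number of good bonds in any system of bond-disjoint paths pairing $A$.

By Wick's rule, $\mathbb E\prod_{x\in A}\phi_x$ equals $\mathcal W(A)=\sum_{\text{pairings}}\prod_{\{x,y\}}\Gamma_{xy}$. If at least half the bonds of a minimizing system are good, then $\rho^m\le\mathcal W(A)$.

Otherwise, some path system has more than half its bonds bad. For a given system of $j$ bonds, this has probability at most $2^j(32d)^{-j}=(16d)^{-j}$. At most $(2d)^j$ paths of length $j$ start at a site. So the probability that such a system exists is at most

$$
\sum_{\text{pairings}}\prod_{\{x,y\}}\ \sum_{j\ge|x-y|}8^{-j}\le\sum_{\text{pairings}}\prod_{\{x,y\}}e^{-|x-y|}\le\mathcal W(A).
$$

Thus $\mathbb E\rho^m\le2\mathcal W(A)$, which is Eq. (9) for distinct sites.

Repeated sites cancel in pairs on the left of Eq. (9). On the right, all Wick terms are nonnegative and $\Gamma_{xx}=1$, so inserting a repeated pair cannot decrease the moment. ∎

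We now leave equilibrium. Write $D(\mu\|\pi)=\sum\mu\ln(\mu/\pi)$ for the relative entropy. When $\pi$ is a Gibbs distribution, $D(\mu\|\pi)$ is the excess free energy of $\mu$ divided by $T$.

**Lemma 2.** *For each realization of the couplings, let $\nu$ be any joint distribution of the two configurations. Put*

$$
\epsilon=\frac{\mathbb E\,D(\nu\|\pi_1\otimes\pi_2)+\ln4}{N}.
$$

*Then*

$$
\mathbb E|G(r)|\le e^{-|r|/\ell_c}+\sqrt{8\chi\epsilon},\qquad
\mathbb E\,Q_\ell\le\frac{2\chi}{\ell^d}+4\chi\epsilon.\tag{13}
$$

*Proof.* Both $NG(r)$ and $NQ_\ell$ have the form $\tau\cdot W\tau$. In each case $W$ is symmetric and translation invariant, with nonnegative entries and eigenvalues $|\hat W_k|\le1$.

Let $0<h\le1/(4\chi)$. Expanding the exponential and applying Lemma 1 to each term gives

$$
\mathbb E_{\rm eq}\,e^{\pm h\,\tau\cdot W\tau}\le2\,\mathbb E\,e^{h\,\phi\cdot W\phi}=2\prod_k\big(1-2h\hat\Gamma_k\hat W_k\big)^{-1/2}.\tag{14}
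$$

The couplings have the same law in the actual and equilibrium ensembles. Jensen's inequality therefore gives the entropy inequality: for any bounded $V$,

$$
\mathbb E\,V\le\mathbb E\,D(\nu\|\pi_1\otimes\pi_2)+\ln\mathbb E_{\rm eq}\,e^V.\tag{15}
$$

For $G(r)$ we have $\hat W_k=\cos(k\cdot r)$, so $\sum_k\hat\Gamma_k\hat W_k=Ne^{-|r|/\ell_c}$. Use $e^{|z|}\le e^z+e^{-z}$, together with $-\ln(1-z)\le z+z^2$ for $|z|\le\frac12$. Equations (8) and (14) give

$$
\ln\mathbb E_{\rm eq}\,e^{hN|G(r)|}\le\ln4+N\big(he^{-|r|/\ell_c}+2h^2\chi\big).
$$

By Eq. (15), $\mathbb E|G(r)|\le e^{-|r|/\ell_c}+2h\chi+\epsilon/h$. If $8\chi\epsilon\le1$, the choice $h=\sqrt{\epsilon/2\chi}$ is allowed and gives the first bound. If $8\chi\epsilon>1$, that bound follows from $|G|\le1$.

For $Q_\ell$ we have $\hat W_k\ge0$ and $\sum_k\hat W_k=N/\ell^d$. Since $-\frac12\ln(1-z)\le z$ on $[0,\frac12]$,

$$
\ln\mathbb E_{\rm eq}\,e^{hNQ_\ell}\le\ln2+2h\chi N/\ell^d .
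$$

Equation (15) with $h=1/(4\chi)$ gives the second bound. ∎

Lemma 2 makes no reference to dynamics. It says that a mean-square macroscopic overlap $q^2$ requires a relative entropy per site of at least $q^2/4\chi$. The next lemma, proved in Appendix B, shows that aging removes any such excess.

**Lemma 3.** *Let $P_t$ be the heat-bath evolution at a temperature in $[T_-,T_+]$, and $\pi$ its Gibbs distribution. For $t\ge2$,*

$$
\frac1N\,\mathbb E\,\sup_\mu D(\mu P_t\|\pi)\le C\Big[(\ln t)^{-1/(d-1)}+\frac1L\Big].\tag{16}
$$

*Proof of Theorem 1.* Let $\mu_1$ be the law of the first record. Let $\mu_2^\sigma$ be the law of the second record given the first. Both include the interstitial spins. The chain rule reads

$$
D(\nu\|\pi_1\otimes\pi_2)=D(\mu_1\|\pi_1)+\sum_\sigma\mu_1(\sigma)\,D(\mu_2^\sigma\|\pi_2).\tag{17}
$$

The law $\mu_1$ results from a hold of length $t_1$ at $T_1$. Each $\mu_2^\sigma$ results from a hold of length $t_2$ at $T_2$, starting from some distribution. The supremum in Eq. (16) covers all of them, so $\epsilon\le C\epsilon_0$. Inserting this in Lemma 2 and using Eq. (8) gives Eqs. (4) and (5). ∎

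*Proof of Theorem 2.* Run the second stage at $T_1$ and at $T_2$, from the same configuration and with the same noise. By Appendix C, the two values of a given spin at time $t_2$ differ with probability at most $C|\Delta T|(1+t_2)^{d+1}$. Since $Q_\ell$ is an average of products $\tau_x\tau_y$, Eq. (6) follows.

For Eq. (7), take $f=\sigma_x\sigma_y$. By detailed balance, $P_t$ is a positive semidefinite self-adjoint operator that fixes the constants. Hence $\langle f\,P_tf\rangle\ge\langle f\rangle^2$. Average this over $x,y\in B$ and over the couplings. ∎

The theorems have three consequences.

First, they bracket the passage from reversible to chaotic behavior. Suppose there is spin-glass order at $T_1$, in the sense that

$$
q_*^2=\liminf_{\ell\to\infty}\,\liminf_{L\to\infty}Q_\ell^{\rm eq}>0 .
$$

Start in equilibrium, and take $L\to\infty$ followed by $\ell\to\infty$. At least half of $q_*^2$ survives while $(1+t_2)^{d+1}\le c\,q_*^2/|\Delta T|$. At most an amount $\eta>0$ survives once

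$$
\ln t_2\ge C\,\eta^{-(d-1)}\,(p\,\Delta T^2)^{-d(d-1)}.\tag{18}
$$

The limits $\Delta T\to0$ and $t_2\to\infty$ therefore do not commute. The smallness of TC at small $\Delta T$ is an effect of finite observation time.

Second, aging is not cumulative for any $\Delta T\ne0$, provided there is order at $T_2$. If it were, an infinite hold at $T_1$ would act as an infinite age at $T_2$. Equation (7) at $T_2$ would then keep the overlap positive forever, contrary to Eq. (5).

Third, chaos eventually affects typical regions as well as rare ones. The expected fraction of cubes whose overlap exceeds $q$ in modulus is at most $\mathbb EQ_\ell/q^2$, which Eq. (5) makes small. For replicas quenched independently from infinite temperature, there is a bound at all ages at once:

$$
\sup_{t_1,t_2\ge0}\mathbb E\,Q_\ell\le C\,\ell_c^d\,(\ln\ell)^{-1/(d-1)},\qquad4\le\ell\le L.\tag{19}
$$

If $t=\min(t_1,t_2)\ge\sqrt\ell$, this follows from Eq. (5). If $t<\sqrt\ell$, Appendix C gives $\sum_y|\langle\sigma_x\sigma_y\rangle_t|\le C(1+t)^d$ for the younger replica. Independence of the replicas at fixed couplings then gives $\mathbb EQ_\ell\le C\ell^{-d/2}$.

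## III. Summary

For a short-range spin glass with ordinary single-spin dynamics, we have proved that every nonzero temperature change produces off-equilibrium chaos and, in time, complete decorrelation. Reference [6] inferred the first property down to 50 mK and the second for steps of a few kelvin. Here both hold with no threshold in $\Delta T$ and for any thermal history. The bound on the chaos length corresponds to $\zeta\ge\frac12$, consistent with the measured $\zeta\approx1$ [5].

The result has limits. It concerns Ising spins with short-range couplings, whereas CuMn has Heisenberg spins with RKKY couplings. It requires $p>0$, which is used only in Eq. (11). The time in Eq. (18) is an upper bound and is far too long to fit laboratory data, and we have not computed the relaxation function $S(t)$. We have also not proved that spin-glass order exists. Neither theorem needs it, and it is assumed only in the first two consequences above.

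## Appendix A: Decorrelation on a single bond

We prove Eq. (11). Lemma 1 is symmetric in the two temperatures, so we may take $\delta=\beta_2-\beta_1>0$. Then $\delta\ge|\Delta T|/T_+^2$. Put $Z=Y-X=\varphi_{\beta_2}(a,b)-\varphi_{\beta_1}(a,b)$.

(1) *The law of $(X,Y)$ spreads over a strip.* The function $\psi(z)=z\tanh z-\ln\cosh z$ is strictly increasing for $z\ge0$. For $a,b>0$, differentiating Eq. (10) gives

$$
2\beta^2\,\partial_\beta\varphi_\beta=\psi\big(\beta(a+b)\big)-\psi\big(\beta|a-b|\big)>0 .
$$

Let $\kappa>0$ be the minimum of $\partial_\beta\varphi_\beta(1,b)$ over $b\in[\frac12,1]$ and the allowed temperatures. Set $w=\kappa\delta$. Since $0\le\varphi_\beta(1,b)\le1$, we have $w\le1$.

We also have $\partial_a\varphi_\beta=\frac12[\tanh\beta(a+b)-\tanh\beta(a-b)]$. Hence $|\partial_\beta\partial_a\varphi_\beta|\le1$ for $a,b\in[0,1]$.

Fix $b\in[\frac12,1]$. The map $a\mapsto Z$ on $[0,1]$ is $\delta$-Lipschitz, vanishes at $a=0$, and is at least $w$ at $a=1$. The preimage of any Borel set $E\subset[0,w]$ therefore has length at least $|E|/\delta$.

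For these values of $a$ and $b$, the conditional density of $X=J+\varphi_{\beta_1}$ is bounded below on $[-M,M]$. So the law of $(X,Z)$ dominates $cp/\delta$ times Lebesgue measure on $[-M,M]\times[0,w]$. It follows that

$$
\mathbb E\big[(f(X)-g(Y))^2;\ \text{good}\big]\ge\frac{cp}{\delta}\,I_1,\qquad
I_1=\int_{-M}^{M}\!dx\int_x^{x+w}\!dy\,[f(x)-g(y)]^2.\tag{A1}
$$

(2) *Elimination of $g$.* Let $I_2$ be the integral of $[f(x)-f(x')]^2$ over $x,x'\in[-M,M]$ with $|x-x'|\le w/2$. For such a pair, the intervals $[x,x+w]$ and $[x',x'+w]$ share a length of at least $w/2$. Integrate the inequality

$$
[f(x)-f(x')]^2\le2[f(x)-g(y)]^2+2[f(x')-g(y)]^2
$$

over the shared values of $y$, and then over $x$ and $x'$. This gives $(w/2)I_2\le4wI_1$, so $I_2\le8I_1$.

(3) *A Poincaré inequality.* Divide $[-M,M]$ into $n=\lceil8M/w\rceil$ equal cells. Their length $s$ lies in $[w/8,w/4]$, so points in the same or adjacent cells are within $w/2$ of each other.

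Take independent uniform points in any two cells, and insert an independent uniform point in each cell between them. By the Cauchy–Schwarz inequality along this chain, the mean square difference of $f$ at the two original points is at most $nI_2/s^2$. Now average over the two cells. An odd $f$ has mean zero on $[-M,M]$, so

$$
\frac1M\int_{-M}^Mf^2\le\frac{nI_2}{s^2}\le\frac{C\,I_2}{w^3}.\tag{A2}
$$

(4) *Conclusion.* Normalize $\|f\|=\|g\|=1$. The density of $X$ is at most $(2\pi)^{-1/2}$, and a bond is good with probability at least $\frac12$. Hence $\int_{-M}^Mf^2\ge1$. Steps (1)–(3) now give

$$
2-2\,\mathbb E[f(X)g(Y)\mid\text{good}]\ge\frac{c\,p\,w^3}{\delta}=c\,\kappa^3p\,\delta^2 .
$$

The same holds with $-g$ in place of $g$, which proves Eq. (11).

## Appendix B: Relaxation of the free energy

We prove Lemma 3. For a distribution $\pi$ and $f\ge0$, write $\mathrm{Ent}_\pi f=\pi(f\ln f)-\pi(f)\ln\pi(f)$. The Dirichlet form is

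$$
\mathcal E(g)=\tfrac12\sum_{z,k}\pi(z)\,c_k(z)\,[g(z^k)-g(z)]^2 .
$$

Here $z^k$ is the configuration $z$ with spin $k$ reversed, and $c_k(z)$ is the rate of that flip.

(1) *Division into blocks.* Group each lattice spin with the $d$ interstitial spins on its forward bonds, and call the group a cell. Fix an integer $R$ with $2\le R\le L$. In each direction, set aside planes of cells with spacings between $R$ and $2R$. The remaining cells form blocks with no couplings between them.

Order the $n\le CR^d$ spins of a block lexicographically by cell. Define $w_k$ as the total absolute coupling between the first $k-1$ spins and the rest of the block, plus the total absolute coupling at spin $k$. At most $CR^{d-1}$ couplings contribute to $w_k$, each at most twice. The exponential Chebyshev inequality gives

$$
\mathbb P\big(w_k>C_1R^{d-1}\big)\le e^{-R^{d-1}} .
$$

Call a block *typical* if all its $w_k$ are at most $C_1R^{d-1}$. A block is atypical with probability at most $C/R^2$.

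Let $K$ consist of the spins in the planes and in the atypical blocks. Define

$$
U=|K|\ln2+2\beta\times(\text{total absolute coupling touching }K).
$$

Every configuration of $K$ has Gibbs probability at least $e^{-U}$. The planes contribute at most $CN/R$ to $\mathbb EU$. By the Cauchy–Schwarz inequality, so do the atypical blocks. Thus $\mathbb EU\le CN/R$.

(2) *A typical block.* Let $\lambda$ be its Gibbs distribution for any fixed configuration of $K$, and $\mathcal E_\lambda$ its Dirichlet form. We use the standard canonical-path argument [18].

Join configurations $x$ and $y$ by flipping their differing spins in order. Just before spin $k$ flips, the configuration $z$ agrees with $y$ on the first $k-1$ spins and with $x$ on the others. Let $\tilde z$ be the complementary mixture. Then $(z,k,\tilde z)$ determines $(x,y)$.

The combined energy of $x$ and $y$ differs from that of $z$ and $\tilde z$ only through couplings across the cut. Also $c_k(z)\ge\frac12e^{-2\beta h_k}$, where $h_k$ is the total absolute coupling at spin $k$. Therefore

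$$
\lambda(x)\lambda(y)\le2e^{4\beta w_k}\,\lambda(z)\,c_k(z)\,\lambda(\tilde z).
$$

Apply the Cauchy–Schwarz inequality along each path and sum over $\tilde z$. This gives

$$
\mathrm{Var}_\lambda\,g\le2n\,e^{4\beta C_1R^{d-1}}\,\mathcal E_\lambda(g).
$$

Every strictly positive distribution on a finite set satisfies $\mathrm{Ent}_\lambda\,g^2\le[2+\ln(1/\lambda_{\min})]\,\mathrm{Var}_\lambda\,g$, where $\lambda_{\min}$ is its smallest weight. This follows from Theorem A.1 of Ref. [19]. Here $\ln(1/\lambda_{\min})\le CR^{2d-1}$, so

$$
\mathrm{Ent}_\lambda\,g^2\le\Lambda\,\mathcal E_\lambda(g),\qquad\Lambda=e^{C_2R^{d-1}}.\tag{B1}
$$

(3) *The whole sample.* Let $f=\mu/\pi$. The chain rule splits $D(\mu\|\pi)$ into two parts. The relative entropy of the marginals on $K$ is at most $U$. The remainder is the $\pi$-average of the entropy of $f$ conditional on $K$.

Given $K$, the distribution $\pi$ is a product over the typical blocks. Entropy is subadditive over product measures, so Eq. (B1) yields

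$$
D(\mu\|\pi)\le U+\Lambda\,\mathcal E(\sqrt f).\tag{B2}
$$

Write $D_t=D(\mu P_t\|\pi)$ and $f_t=\mu P_t/\pi$. Detailed balance and the inequality $(u-v)\ln(u/v)\ge(\sqrt u-\sqrt v)^2$ give $\dot D_t\le-\mathcal E(\sqrt{f_t})$. By Eq. (B2), $\dot D_t\le-(D_t-U)/\Lambda$. Hence

$$
D_t\le U+e^{-t/\Lambda}\ln(1/\pi_{\min}).\tag{B3}
$$

The right side does not depend on $\mu$, and $\mathbb E\ln(1/\pi_{\min})\le CN$.

Take $R$ to be the smaller of $L$ and $\lfloor[(\ln t)/(2C_2)]^{1/(d-1)}\rfloor$. Then $\Lambda\le\sqrt t$, and averaging Eq. (B3) gives Eq. (16). If this choice gives $R<2$, then $t$ is bounded and $D_t\le\ln(1/\pi_{\min})$ suffices.

## Appendix C: Propagation of influence

Give each spin a rate-one Poisson clock and an independent uniform random number for each update. Trace the value of spin $x$ at time $t$ backward through the updates on which it can depend. This set of updates is determined by the clocks alone.

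To reach graph distance $n$ from $x$, the trace must contain $n$ successive updates along a walk. Degrees are at most $4d$, so this has probability at most

$$
p_n=\min\{1,\,(4dt)^n/n!\}.
$$

We have $\sum_n(n+1)^{d-1}p_n\le C(1+t)^d$. Since each spin is updated at rate one, the expected number of updates in the trace is at most $C(1+t)^{d+1}$.

Now run two temperatures from the same configuration, with the same clocks and uniform numbers. Suppose all earlier updates in the trace have agreed. The next one then disagrees with probability at most

$$
\tfrac12\sup_h|\tanh\beta_1h-\tanh\beta_2h|\le C|\Delta T| .
$$

A union bound over the trace gives the estimate used in Theorem 2.

Finally, start from independent uniform spins, so that every spin has mean zero at all times. Suppose $|x-y|>2n$. Except on an event of probability at most $2p_n$, the spins at $x$ and $y$ are determined by independent data in two disjoint balls. Hence $|\langle\sigma_x\sigma_y\rangle_t|\le Cp_n$. Summing over $y$ gives the estimate used for Eq. (19).
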